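\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Nested subset sums in Euclidean space:\\ sharp and nearly sharp constants in mean square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum family in the unit ball of $\R^n$ has, for each size, a subset whose sum has squared norm at most about $n/4$, and this is optimal. The Steinitz problem asks what is lost if the subsets must be nested. We show that every such family has a random ordering in which each partial sum has mean squared norm at most $(1/3+o(1))n$, however many vectors there are. This determines the mean-square Steinitz constant up to a factor $2/\sqrt3<1.16$ in norm. The optimal coefficient $1/4$ is attained for the first $o(m)$ partial sums of $m$ vectors, and for any two nested sets with prescribed marginals. The main tool is a sharp rounding theorem: along any sequence of vectors, with any marginals, all the partial sums of the error can be given covariance at most $I/4$ simultaneously, which is the best bound for a single sum. The sharp constant for the largest partial sum remains open.
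\end{abstract}

\section{Introduction}

Let $v_1,\ldots,v_m$ belong to the Euclidean unit ball $B_2^n$ and have sum zero. Ambrus, B\'ar\'any and Grinberg \cite{abg} asked how small a sum of exactly $k$ of these vectors can be made. Combining their reduction with an inequality of Tinarrage, Pinasco \cite{pinasco} found that the worst squared norm is
\[
 L_n=\frac{\lfloor(n+1)^2/4\rfloor}{n}=\frac n4+O(1),
\]
and described the extremal families.

Behind this question is the Steinitz problem, in which the sets chosen for different $k$ must form a chain. For an ordering $\pi$ write $s_k=v_{\pi(1)}+\cdots+v_{\pi(k)}$. Let $S_n$ be the least number such that every zero-sum family in $B_2^n$ has an ordering with $\max_k\norm{s_k}\le S_n$. Grinberg and Sevast'yanov \cite{gs} showed that $\frac12\sqrt{n+3}\le S_n\le n$. The order of growth was settled recently in \cite{openai}: $S_n\le C\sqrt n$, with a very large constant $C$. What remains is to decide whether nesting costs anything asymptotically, that is, whether $S_n^2=(1/4+o(1))n$.

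We do not answer this question. We treat its mean-square form, where we come within a factor $4/3$ of the lower bound in general and reach it in several cases. Let $M_n$ be the least number such that every zero-sum family in $B_2^n$ has a random ordering with $\E\norm{s_k}^2\le M_n$ for all $k$. Clearly $L_n\le M_n\le S_n^2$. Put
\[
 D_n=(n^{1/3}+1)^3=n+O(n^{2/3}).
\]

\begin{theorem}\label{th:main}
\textup{(i)} For every $n\ge1$,
\[
 L_n\le M_n\le \tfrac13D_n .
\]
\textup{(ii)} Let $0<\alpha<1$. Every zero-sum family $v_1,\ldots,v_m\in B_2^n$ has a random ordering such that
\[
 \E\norm{s_k}^2\le\Bigl(\frac14+\frac{\alpha^2}3\Bigr)D_n\qquad(0\le k\le\alpha m).
\]
For no value of $\alpha$ can the right-hand side be replaced by a number smaller than $L_n$.
\end{theorem}

Both parts are deduced from a rounding theorem in which the order of the vectors is given. Here $A\preceq B$ means that $B-A$ is positive semidefinite.

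\begin{theorem}\label{th:prefix}
Let $v_1,\ldots,v_m\in B_2^n$ and $x\in[0,1]^m$. There is a random $y\in\{0,1\}^m$ with $\E y=x$ such that
\[
 \Cov\Bigl(\sum_{i\le k}(y_i-x_i)v_i\Bigr)\preceq\frac14\,I\qquad(1\le k\le m).
\]
In particular each of these $m$ sums has mean squared norm at most $n/4$.
\end{theorem}

An orthonormal basis with $x_i=1/2$ shows that neither bound can be lowered, even for a single value of $k$. So controlling all the partial sums costs exactly nothing in mean square. The same is true of two nested sets.

\begin{theorem}\label{th:two}
Let $v_1,\ldots,v_m\in B_2^n$, and let $x,x'\in[0,1]^m$ satisfy $x\le x'$ coordinatewise. There are random $y,y'\in\{0,1\}^m$ with $y\le y'$, $\E y=x$, $\E y'=x'$ and
\[
 \E\Bigl\|\sum_i(y_i-x_i)v_i\Bigr\|^2\le\frac n4,\qquad
 \E\Bigl\|\sum_i(y'_i-x'_i)v_i\Bigr\|^2\le\frac n4 .
\]
\end{theorem}

\subsection*{Idea of the proof}
\emph{The pivot inequality.} We round by a martingale in a polytope. One coordinate, the pivot, is moved until it becomes an integer, and the other fractional coordinates move with it so as to cancel as much of its effect as they can. Some of them become integers on the way, at no cost, and cease to help. We charge the whole phase at the rate that holds at its very end. Since the pivot stays in $[0,1]$, the charge is one quarter of its final squared residual.

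\emph{The sharp bound.} Every later pivot is still fractional at the end of a phase. Thus the cost is at most what it would be if only the pivots were present and they could compensate one another without any restriction on their coefficients. In that problem one can simply project out each new vector as it arrives, which keeps the total covariance below the identity. The restriction to $[0,1]$ has disappeared from the analysis, and no constant has been lost. A minimax argument passes from one weighted average of the partial sums to all of them.

\emph{Orderings.} Given a random ordering, split it into two subsequences by Theorem~\ref{th:prefix}, and run the first forwards and the second backwards. The old error is halved and an uncorrelated new error is added. A covariance bound $c$ becomes $c/4+1/4$, and the fixed point is $1/3$.

\emph{Two sets.} A vector is tied if it must enter both sets or neither. We use only tied vectors as pivots and round the others at the end. In each of the two sets, the pivots and the remaining vectors then use complementary numbers of dimensions.

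\medskip
The martingale is the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{bdgl}. Its sharp covariance bound for one sum, proved phase by phase, is due to Harshaw, S\"avje, Spielman and Zhang \cite{hssz}. We run the walk on all the partial sums at once and compare it with the subsequence of its own pivots. The resulting expression is the one in Babai's nearest-plane bound \cite{babai}. Cancelling the current error along the incoming vector is the mechanism of the self-balancing walk \cite{als}, and it is also used in \cite{openai}. The forward and backward rearrangement is Chobanyan's \cite{chobanyan}.

For signed partial sums, Banaszczyk \cite{ban} proved the bound $O(\sqrt n+\sqrt{\log m})$, and Kulkarni, Reis and Rothvoss \cite{krr} obtained partial sums that are subgaussian with an absolute constant. These results and \cite{openai} control tails or maxima, which ours do not, but their constants are far from the lower bounds. Theorems~\ref{th:prefix} and~\ref{th:two} may be viewed as versions for several sums of the rounding theorem with prescribed marginals in \cite{pinasco}. Unlike that theorem, they use a law that depends on the vectors and impose no exact cardinality.

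\section{Preliminaries}

\subsection{A minimax principle}

We use the following case of the minimax theorem \cite{sion}.

\begin{lemma}\label{lem:minimax}
Let $\mathcal P$ and $\mathcal K$ be nonempty compact convex sets in finite-dimensional spaces, and let $\Phi$ be affine in each variable on $\mathcal P\times\mathcal K$. If for every $A\in\mathcal K$ some $\mu\in\mathcal P$ has $\Phi(\mu,A)\le c$, then some $\mu\in\mathcal P$ has $\Phi(\mu,A)\le c$ for all $A\in\mathcal K$.
\end{lemma}

In our applications $\mathcal P$ is the set of laws on a finite set with a prescribed mean.

\subsection{Successive projections}

The next lemma solves the problem with unrestricted coefficients.

\begin{lemma}\label{lem:proj}
Let $v_1,\ldots,v_m\in B_2^n$ and $J\subseteq\{1,\ldots,m\}$. For each $p\in J$ there is $u^p\in\R^m$, with $u^p_p=1$ and supported on $\{q\in J:q\ge p\}$, such that the vectors $r_{p,k}=\sum_{i\le k}u^p_iv_i$ satisfy
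\[
 \sum_{p\in J}r_{p,k}r_{p,k}^\top\preceq I\qquad(1\le k\le m).
\]
\end{lemma}

\begin{proof}
Let $\Pi_q$ be the orthogonal projection onto $v_q^\perp$. For $q\in J$ with $q>p$, in increasing order, choose $u^p_q$ so that $r_{p,q}=\Pi_qr_{p,q-1}$. This is possible because $\Pi_qr-r$ is always a multiple of $v_q$.

Denote the sum in the statement by $C_k$, with $C_0=0$, and suppose that $C_{k-1}\preceq I$. If $k\notin J$, then $C_k=C_{k-1}$. If $k\in J$, then
\[
 C_k=\Pi_kC_{k-1}\Pi_k+v_kv_k^\top\preceq\Pi_k+v_kv_k^\top\preceq I,
\]
since $\norm{v_k}\le1$.
\end{proof}

\section{The pivot inequality}\label{sec:pivot}

Let $P\subset\R^N$ be a polytope with vertices in $\{0,1\}^N$, and let $B$ be a linear map from $\R^N$ to a Euclidean space. For $z\in P$, let $W(z)$ be the linear space parallel to the smallest face of $P$ containing $z$.

Let $u\in W(z)$ be nonzero. The line $z+\R u$ meets $P$ in a segment with $z$ in its relative interior. A \emph{step} in the direction $u$ replaces $z$ by a random endpoint of this segment, chosen to have mean $z$. The new point lies in a proper face of the old face. Hence $W(z)$ decreases strictly at each step, and a coordinate that has reached $0$ or $1$ never moves again.

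If $0<z_p<1$, then the $p$th coordinate is not constant on the face, because the vertices are integral. We may therefore define the \emph{residual}
\begin{equation}\label{eq:residual}
 \delta(z,p)=\min\{\norm{Bu}:\ u\in W(z),\ u_p=1\}.
\end{equation}
A \emph{phase with pivot $p$} consists of repeated steps, each in a direction attaining \eqref{eq:residual} at the current point, until $z_p\in\{0,1\}$. Its \emph{final residual} is the value of \eqref{eq:residual} just before its last step.

\begin{lemma}\label{lem:pivot}
Start at $x\in P$ and perform a sequence of phases and of steps in directions belonging to $\ker B$. Each choice, including the choice to stop, may depend on the past. Let $z$ be the point reached, $J$ the set of pivots, and $\delta_p$ the final residual of the phase with pivot $p$. Then $\E z=x$ and
\[
 \E\norm{B(z-x)}^2\le\frac14\,\E\sum_{p\in J}\delta_p^2 .
\]
\end{lemma}

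\begin{proof}
The process is a martingale with at most $N$ steps. So $\E z=x$, and the left-hand side is the expected sum of the squared norms of the increments of $Bz$. Steps in $\ker B$ contribute nothing. It suffices to bound the contribution of one phase, conditionally on everything before it.

Let $z^0,\ldots,z^\tau$ be the points visited during a phase with pivot $p$. Put
\[
 \rho_t=\delta(z^{t-1},p)^2,\qquad \xi_t=z^t_p-z^{t-1}_p,\qquad h_t=\bigl(z^t_p-\tfrac12\bigr)^2 .
\]
Then $\norm{B(z^t-z^{t-1})}^2=\rho_t\xi_t^2$. The number $\rho_t$ and the event $\{t\le\tau\}$ are determined before step $t$. Given that past, $\xi_t$ has mean zero, so $\xi_t^2$ and $h_t-h_{t-1}$ have the same conditional mean. The contribution of the phase is therefore the expectation of
\[
 \sum_{t=1}^\tau\rho_t(h_t-h_{t-1})
 =\rho_\tau h_\tau-\rho_1h_0-\sum_{t=1}^{\tau-1}(\rho_{t+1}-\rho_t)h_t .
\]
The spaces $W(z^t)$ decrease, so $\rho_t$ is nondecreasing. Also $h_t\ge0$ and $h_\tau=1/4$. Thus the right-hand side is at most $\rho_\tau/4=\delta_p^2/4$.
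\end{proof}

The set $J$ is random. We shall bound $\sum_{p\in J}\delta_p^2$ separately on each realization, and in doing so we are free to use the pivots that were chosen after $p$.

\section{The sharp bound and its consequences}

\begin{proof}[Proof of Theorem~\ref{th:prefix}]
Let $\mathcal K$ be the set of tuples $A=(A_1,\ldots,A_m)$ of positive semidefinite $n\times n$ matrices with $\sum_k\tr A_k=1$. Fix $A\in\mathcal K$ and define
\[
 Bu=\Bigl(A_k^{1/2}\sum_{i\le k}u_iv_i\Bigr)_{k=1}^m .
\]
Take $P=[0,1]^m$, so that $W(z)$ consists of the vectors supported on the fractional coordinates of $z$. Starting from $x$, run phases, always taking the first fractional coordinate as the pivot, until a vertex $y$ is reached. The pivots occur in increasing order.

Fix a realization and apply Lemma~\ref{lem:proj} to its set $J$ of pivots. Let $p\in J$ and let $z$ be the point just before the last step of the phase with pivot $p$. The coordinate $z_p$ is fractional. So is $z_q$ for every $q\in J$ with $q>p$, since $q$ is to become a pivot later and integer coordinates do not move. Hence $u^p\in W(z)$, and $\delta_p\le\norm{Bu^p}$. It follows that
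\[
 \sum_{p\in J}\delta_p^2\le\sum_{p\in J}\sum_kr_{p,k}^\top A_kr_{p,k}
 =\sum_k\tr\Bigl(A_k\sum_{p\in J}r_{p,k}r_{p,k}^\top\Bigr)\le\sum_k\tr A_k=1 .
\]

For a law $\mu$ on $\{0,1\}^m$ with mean $x$, let $\Sigma_k(\mu)$ be the covariance matrix in the statement, and put $\Phi(\mu,A)=\sum_k\tr(A_k\Sigma_k(\mu))$. This function is affine in each variable. By Lemma~\ref{lem:pivot}, the law of $y$ satisfies $\Phi(\mu,A)=\E\norm{B(y-x)}^2\le1/4$.

Lemma~\ref{lem:minimax} now gives one law $\mu$ with $\Phi(\mu,A)\le1/4$ for all $A\in\mathcal K$. Take $A_k=ee^\top$ for a unit vector $e$, and all other matrices zero. This gives $e^\top\Sigma_k(\mu)e\le1/4$, as required.
\end{proof}

With $x_i=1/2$ and $\varepsilon_i=2y_i-1$, averaging gives a deterministic statement.

\begin{corollary}\label{cor:signs}
Let $v_1,\ldots,v_m\in B_2^n$, and let $w_1,\ldots,w_m\ge0$ have sum one. There are signs $\varepsilon_i\in\{-1,1\}$ with
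\[
 \sum_kw_k\Bigl\|\sum_{i\le k}\varepsilon_iv_i\Bigr\|^2\le n .
\]
The constant is sharp.
\end{corollary}

\section{Random orderings}

It is convenient to give each vector a random time before passing to permutations. Call a random vector $T=(T_1,\ldots,T_m)$ a \emph{schedule} if each $T_i$ is uniformly distributed on $[0,1]$. Its error at time $t$ is
\[
 X_T(t)=\sum_i\bigl(\one_{\{T_i\le t\}}-t\bigr)v_i ,
\]
which has mean zero. The following theorem does not require the vectors to have sum zero.

\begin{theorem}\label{th:times}
Let $v_1,\ldots,v_m\in B_2^n$. There is a schedule $T$ with
\[
 \Cov X_T(t)\preceq\tfrac13\,I\qquad(0\le t\le1).
\]
For each $\alpha\in(0,1)$ there is also a schedule $T'$ with $\Cov X_{T'}(t)\preceq(\frac14+\frac{\alpha^2}3)I$ for $0\le t\le\alpha$.
\end{theorem}

\begin{proof}
Suppose that $T$ is a schedule with $\Cov X_T(t)\preceq cI$ for all $t$, and let $0<\alpha<1$. Given $T$, list the vectors by increasing $T_i$, breaking ties by index. Sample $y$ from the law of Theorem~\ref{th:prefix} for this list, with all marginals equal to $\alpha$. Each set $\{i:T_i\le s\}$ is an initial segment of the list. Hence
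\[
 Y(s)=\sum_{i:\,T_i\le s}(y_i-\alpha)v_i
\]
has conditional mean zero and conditional covariance at most $I/4$, given $T$. Define
\[
 T'_i=\begin{cases}\alpha T_i&\text{if }y_i=1,\\ 1-(1-\alpha)T_i&\text{if }y_i=0.\end{cases}
\]
Since $y_i=1$ has conditional probability $\alpha$ given $T$, the vector $T'$ is a schedule.

Fix $s\in[0,1]$. Almost surely, $T'_i\le\alpha s$ exactly when $y_i=1$ and $T_i\le s$, and $T'_i>1-(1-\alpha)s$ exactly when $y_i=0$ and $T_i\le s$. Therefore
\[
 X_{T'}(\alpha s)=\alpha X_T(s)+Y(s),\qquad
 X_{T'}\bigl(1-(1-\alpha)s\bigr)=-(1-\alpha)X_T(s)+Y(s).
\]
In each identity the two terms on the right are uncorrelated. Thus
\begin{equation}\label{eq:fold}
 \Cov X_{T'}(t)\preceq
 \begin{cases}
 \bigl(\tfrac14+\alpha^2c\bigr)I&\text{if }t\le\alpha,\\[2pt]
 \bigl(\tfrac14+(1-\alpha)^2c\bigr)I&\text{if }t\ge\alpha.
 \end{cases}
\end{equation}

Independent times form a schedule with $c=m/4$. Repeating the construction with $\alpha=1/2$ gives schedules with constants $c_{j+1}=1/4+c_j/4$, which tend to $1/3$. A subsequence of their laws converges weakly on $[0,1]^m$, and the limit is the law of a schedule $T$. For fixed $t$, the matrix $X_T(t)X_T(t)^\top$ is a bounded function of $T$, continuous outside the null set $\bigcup_i\{T_i=t\}$. The covariances therefore converge, which proves the first assertion. The second follows from \eqref{eq:fold} with $c=1/3$.
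\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use one extra coordinate to count the vectors. Let $\theta=1/(1+n^{1/3})$ and
\[
 \tilde v_i=\bigl(\sqrt{1-\theta}\,v_i,\ \sqrt\theta\bigr)\in B_2^{n+1}.
\]
Take a schedule for the $\tilde v_i$ from Theorem~\ref{th:times}, and order the vectors by increasing $T_i$, breaking ties by index. Let $t=k/m$, and let $K$ be the number of indices with $T_i\le t$. As $\sum_iv_i=0$, the error of the schedule at time $t$ is
\[
 \bigl(\sqrt{1-\theta}\,s_K,\ \sqrt\theta\,(K-k)\bigr).
\]
If its covariance is at most $cI$, then $\E\norm{s_K}^2\le cn/(1-\theta)$ and $\E(K-k)^2\le c/\theta$. Moreover $\norm{s_k-s_K}\le|K-k|$. By Minkowski's inequality,
\[
 \bigl(\E\norm{s_k}^2\bigr)^{1/2}\le\sqrt c\,\Bigl(\sqrt{\frac n{1-\theta}}+\frac1{\sqrt\theta}\Bigr)=\sqrt c\,(n^{1/3}+1)^{3/2}.
\]
The two schedules of Theorem~\ref{th:times} give the upper bounds in (i) and (ii).

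For the lower bounds take $b\ge1/\alpha$ copies of each vertex of a centered regular simplex inscribed in the unit sphere, and let $k=\lfloor(n+1)/2\rfloor\le\alpha m$. Distinct vertices have scalar product $-1/n$, so every sum of $k$ members has squared norm at least $k-k(k-1)/n=L_n$.
\end{proof}

Averaging again gives deterministic orderings.

\begin{corollary}\label{cor:rms}
Let $v_1,\ldots,v_m\in B_2^n$ have sum zero, and let $w_1,\ldots,w_m\ge0$ have sum one. There is an ordering with $\sum_kw_k\norm{s_k}^2\le D_n/3$. In particular, some ordering has partial sums with root-mean-square norm at most $\sqrt{n/3}+O(n^{1/6})$.
\end{corollary}

\section{Two nested sets}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Write $Vu=\sum_iu_iv_i$. Let $w,w'>0$ have sum one. We construct $y\le y'$ with the required means and
\begin{equation}\label{eq:twoweights}
 w\,\E\norm{V(y-x)}^2+w'\,\E\norm{V(y'-x')}^2\le\frac n4 .
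\end{equation}
By compactness such a law then exists also when one weight is zero, and Lemma~\ref{lem:minimax} gives the theorem.

Take
\[
 P=\{(z,z'):\ 0\le z_i\le z'_i\le1\text{ for all }i\},\qquad B(u,u')=\bigl(\sqrt w\,Vu,\ \sqrt{w'}\,Vu'\bigr).
\]
The polytope $P$ is a product of triangles with integer vertices. Call an index $i$ \emph{tied} if $0<z_i=z'_i<1$. In that case $(e_i,e_i)\in W(z,z')$, and the equality $z_i=z'_i$ persists for the rest of the process.

Start at $(x,x')$ and apply the following rule repeatedly. If some index $p$ is tied, run a phase whose pivot is the coordinate $z_p$. If no index is tied and $W(z,z')\cap\ker B\ne\{0\}$, take a step in this intersection. Otherwise stop.

Let $(z,z')$ be the point at which we stop, and let $F$ and $F'$ be the sets of fractional coordinates of $z$ and $z'$. As no index is tied, $W(z,z')=\R^F\times\R^{F'}$. The map $B$ is injective on this space, so both $(v_i)_{i\in F}$ and $(v_i)_{i\in F'}$ are linearly independent. Let $\Pi$ and $\Pi'$ be the projections onto the orthogonal complements of their spans. Then $\tr\Pi=n-|F|$ and $\tr\Pi'=n-|F'|$.

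For a pivot index $p$, let $g_p$ be the component of $v_p$ orthogonal to the vectors $v_q$ of all later pivots. The $g_p$ are pairwise orthogonal and have norm at most one, so $\sum_pg_pg_p^\top\preceq I$.

Consider the space $W$ just before the last step of the phase of $p$. It contains $(e_p,e_p)$. Since the spaces decrease, it also contains $(e_q,e_q)$ for every later pivot $q$, as well as $\R^F\times\R^{F'}$. None of these further directions involves the index $p$, because $z_p$ and $z'_p$ are integers after the phase. Adding a suitable combination of them to $(e_p,e_p)$ gives a competitor in \eqref{eq:residual} whose image under $B$ is $(\sqrt w\,\Pi g_p,\sqrt{w'}\,\Pi'g_p)$. Hence, on every realization,
\begin{equation}\label{eq:tied}
 \sum_p\delta_p^2\le\sum_p\bigl(w\norm{\Pi g_p}^2+w'\norm{\Pi'g_p}^2\bigr)\le w(n-|F|)+w'(n-|F'|).
\end{equation}

Finally, take independent uniform variables $\eta_i$ on $(0,1)$ and put $y_i=\one_{\{\eta_i\le z_i\}}$ and $y'_i=\one_{\{\eta_i\le z'_i\}}$. Then $y\le y'$. Given the process so far, $(y,y')$ has mean $(z,z')$, and
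\[
 \E\norm{B(y-z,y'-z')}^2\le\tfrac14\bigl(w|F|+w'|F'|\bigr).
\]
This last error is uncorrelated with the earlier one. Adding it to the bound given by Lemma~\ref{lem:pivot} and \eqref{eq:tied} yields \eqref{eq:twoweights}.
\end{proof}

\section{Longer chains and largest sums}

Two gaps separate these results from the assertion $S_n^2=(1/4+o(1))n$.

The first is the factor $4/3$ in Theorem~\ref{th:main}(i). With three nested sets, one vector may be tied between the first two sets and another between the last two. Neither can then compensate the other without disturbing a third sum, and the argument for \eqref{eq:tied} does not apply. We do not know whether $M_n=(1/4+o(1))n$.

The second is the passage from mean squares to the largest partial sum. It needs a property of sequences that the proof of Theorem~\ref{th:prefix} does not use. To see this, place the vectors at the vertices of a rooted tree, numbered so that ancestors come first, and consider the sums along paths from the root. Lemma~\ref{lem:proj} holds along each path, because the coefficient chosen at a vertex depends only on its ancestors. The proof of Theorem~\ref{th:prefix} therefore gives covariance at most $I/4$ for every path.

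For trees, however, no bound in terms of the dimension holds for the largest sum; compare \cite{bjmss}. Take a complete binary tree with $h$ levels, and mark the two edges below each vertex by $+$ and $-$. The path to a vertex then prescribes signs for its proper ancestors. Give the vertex a unit vector of $\R^2$ orthogonal to the corresponding signed sum. For any signing of the tree, the path that follows the signs actually chosen has a sum of norm $\sqrt h$.

\begin{thebibliography}{99}

\bibitem{als} R. Alweiss, Y. P. Liu and M. Sawhney, \emph{Discrepancy minimization via a self-balancing walk}, Proc. 53rd ACM Symposium on Theory of Computing, 2021.

\bibitem{abg} G. Ambrus, I. B\'ar\'any and V. Grinberg, \emph{Small subset sums}, Linear Algebra Appl. 499 (2016), 66--78.

\bibitem{babai} L. Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica 6 (1986), 1--13.

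\bibitem{ban} W. Banaszczyk, \emph{On series of signed vectors and their rearrangements}, Random Structures Algorithms 40 (2012), 301--316.

\bibitem{bdgl} N. Bansal, D. Dadush, S. Garg and S. Lovett, \emph{The Gram--Schmidt walk: a cure for the Banaszczyk blues}, Theory Comput. 15 (2019), paper 21.

\bibitem{bjmss} N. Bansal, H. Jiang, R. Meka, S. Singla and M. Sinha, \emph{Prefix discrepancy, smoothed analysis, and combinatorial vector balancing}, Proc. 13th Innovations in Theoretical Computer Science Conference, 2022.

\bibitem{chobanyan} S. Chobanyan, \emph{Convergence a.s.\ of rearranged random series in Banach space and associated inequalities}, Probability in Banach Spaces 9, Birkh\"auser, 1994, 3--29.

\bibitem{gs} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{hssz} C. Harshaw, F. S\"avje, D. A. Spielman and P. Zhang, \emph{Balancing covariates in randomized experiments with the Gram--Schmidt walk design}, J. Amer. Statist. Assoc. 119 (2024), 2934--2946.

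\bibitem{krr} J. Kulkarni, V. Reis and T. Rothvoss, \emph{Optimal online discrepancy minimization}, Proc. 56th ACM Symposium on Theory of Computing, 2024.

\bibitem{openai} OpenAI, \emph{The Euclidean Steinitz--Bergstr\"om theorem}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{pinasco} D. Pinasco, \emph{Small subset sums in Euclidean space: the sharp constant and its extremal families}, arXiv:2611.39059, 2026.

\bibitem{sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\end{thebibliography}

\end{document}
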